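\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bsum}{\mathbin{\natural}}

\numberwithin{equation}{section}

\title{A generalized Property R conjecture for the trefoil is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman, Oliveira-Smith, and Zupan found 2-component links that surger to a connected sum of homology $S^1\times S^2$'s but are not weakly handleslide equivalent to a split link. In their examples, no split link has the same surgery. We show that the phenomenon already occurs for the 0-surgery on the split union of a trefoil and an unlink. For each $n\geq 2$, infinitely many $n$-component links surger to $S^3_0(T_{2,3})\#(\#^{n-1}S^1\times S^2)$ and are weakly handleslide equivalent neither to each other nor to any split link, although their traces are all homeomorphic to the standard one. We also show that the 0-surgery on every knot is a summand in some 2-component counterexample.
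\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_0(L)$ for the 0-surgery on a link $L\subset S^3$. Gabai's solution of the Property R conjecture applies to the trefoil as well as to the unknot.

\begin{theorem}[{\cite[Section 8]{Ga}}]\label{thm:gabai}
For every knot $K$, the manifold $S^3_0(K)$ is prime. If $K$ is the unknot or a trefoil and $S^3_0(K')\cong S^3_0(K)$ as oriented manifolds, then $K'=K$.
\end{theorem}

For links, the most one can hope for is uniqueness up to handleslides. In the case of the unlink, this is a well-known open problem.

\begin{conjecture}[Generalized Property R conjecture (GPRC), see \cite{GST}]
Every $n$-component framed link with surgery $\#^n(S^1\times S^2)$ is handleslide equivalent to the 0-framed unlink.
\end{conjecture}

\emph{Weak handleslide equivalence} allows, besides handleslides, the insertion and removal of distant 0-framed unknots and of cancelling Hopf pairs (a dotted circle with a 0-framed meridian). The \emph{weak GPRC} is the same conjecture for this coarser relation. It holds if and only if every homotopy 4-sphere built without 1-handles is standard \cite{GST}.

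Throughout, a \emph{split link} is a distant union of knots. Lidman, Oliveira-Smith, and Zupan \cite{LOZ} disproved a homological version of these conjectures. They constructed 2-component links whose 0-surgeries are sums $Y_n\#Z_n$ of homology $S^1\times S^2$'s and which are not weakly handleslide equivalent to split links. Their obstruction lies in the 3-manifold: by \cite{HKMP} and an extension due to Johnson, $Y_n$ is not surgery on a knot. Thus no split link has the required surgery. Moreover, neither summand is $S^1\times S^2$, and the surgery changes with the link.

In the GPRC, by contrast, a split link with the given surgery exists and the issue is uniqueness. We show that uniqueness fails as soon as one component of the unlink is tied into a trefoil. Let $T_{2,3}$ be the right-handed trefoil and $U_m$ the $m$-component unlink. The \emph{trace} $X_L$ of a framed link $L$ is the union of $B^4$ and 2-handles attached along $L$. Framings are zero unless we say otherwise.

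\begin{theorem}\label{thm:main}
For every $n\geq 2$, there are $n$-component links $L_1,L_2,\dots$ with the following properties.
\begin{enumerate}
\item $S^3_0(L_k)\cong S^3_0(T_{2,3})\#(\#^{n-1}S^1\times S^2)$, and $X_{L_k}$ is homeomorphic to the trace of $T_{2,3}\sqcup U_{n-1}$.
\item No $L_k$ is weakly handleslide equivalent to a split link.
\item If $j\neq k$, then $L_j$ and $L_k$ are not weakly handleslide equivalent.
\end{enumerate}
\end{theorem}

The case $n=2$ implies the main theorem of \cite{LOZ}, with a fixed surgery and with one summand equal to $S^1\times S^2$. The range of $n$ is optimal by Theorem~\ref{thm:gabai}. Only one summand differs from $S^1\times S^2$, and an example with no such summand would give an exotic 4-sphere.

Either summand can be varied. Call $K$ a \emph{plumbing knot} if it bounds a plumbing of two annuli, each of which may be knotted and twisted. Examples with nonzero Ozsv\'ath--Szab\'o invariant $\tau$ include the positive two-bridge knots of genus one and the positive untwisted Whitehead doubles of all knots with $\tau>0$ \cite{He}.

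\begin{theorem}\label{thm:plumb}
Theorem~\ref{thm:main} remains true if $T_{2,3}$ is replaced by any plumbing knot $K$ with $\tau(K)\neq 0$.
\end{theorem}

\begin{theorem}\label{thm:every}
For every knot $J$, there are a right- or left-handed trefoil $K$ and a 2-component link $L$ such that $S^3_0(L)\cong S^3_0(K)\#S^3_0(J)$ and $X_L$ is homeomorphic to $X_{K\sqcup J}$, but $L$ is not weakly handleslide equivalent to a split link.
\end{theorem}

Our obstruction is 4-dimensional. The trace of $T_{2,3}$ is the cusp neighborhood, and Akbulut \cite{Ak} showed that Fintushel--Stern knot surgery \cite{FS} produces exotic copies of it. The main new step is that, for knot surgery with a two-bridge knot, these exotic manifolds can be built from $B^4$ with two 2-handles and one 3-handle. The two 2-handles form the link.

Cancellation of 1-handles after knot surgery has been studied for closed elliptic surfaces by Tange \cite{Ta}, Monden--Yabuguchi \cite{MY}, and Lee--Yun \cite{LY}, among others. As in \cite{Ta}, we use vanishing cycles to cancel the 1-handles coming from a bridge presentation. However, a cusp neighborhood has only two vanishing cycles, and we have three 1-handles to cancel. We remove the third by twisting a round handle, in the spirit of Zeeman's unknotting of 1-twist spun knots \cite{Ze}.

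The assertions about homeomorphism come from Boyer's classification \cite{Bo}. The same argument shows that the traces constructed in \cite{LOZ} split topologically as boundary sums, which answers the first question of that paper; see Proposition~\ref{prop:top}.

We do not settle the GPRC, nor the following intermediate problem.

\begin{question}
Let $K$ be any nontrivial knot. Is there a 2-component link with surgery $S^3_0(K)\#(S^1\times S^2)$ that is not handleslide equivalent to a split link?
\end{question}

Our method needs both an essential torus in $X_K$ and a nonvanishing invariant. It does not apply to $T_{2,5}$ or to the figure-eight knot.

\section*{Outline}
Section~\ref{sec:prelim} collects facts about traces and knot surgery. Section~\ref{sec:proof} constructs the links and proves Theorem~\ref{thm:main} using Seiberg--Witten invariants. Section~\ref{sec:floer} gives a Heegaard Floer obstruction to splitting and proves Theorems~\ref{thm:plumb} and~\ref{thm:every}.

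\section{Preliminaries}\label{sec:prelim}

Manifolds are oriented, and they are smooth unless stated otherwise. We write $-K$ for the mirror of $K$, and we refer to \cite{GS} for handle calculus.

\begin{lemma}\label{lem:weak}
If framed links $L$ and $L'$ are weakly handleslide equivalent, then for some $a,b\geq0$ there is an orientation-preserving diffeomorphism
\[X_L\bsum\big(\natural^a S^2\times D^2\big)\cong X_{L'}\bsum\big(\natural^b S^2\times D^2\big).\]
\end{lemma}

\begin{proof}
Handleslides and Hopf pairs do not change the 4-manifold described by a diagram. A distant 0-framed unknot adds a boundary summand $S^2\times D^2$.
\end{proof}

These summands can be removed with 3-handles, and a theorem of Trace says that the outcome is well defined.

\begin{theorem}[\cite{Tr}]\label{thm:trace}
Let $X$ be a compact simply connected 4-manifold with connected boundary. Any two manifolds with connected boundary that are obtained from $X$ by attaching the same number of 3-handles are diffeomorphic.
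\end{theorem}

A \emph{zero filling} of a closed connected 3-manifold $Y$ is a compact simply connected 4-manifold $X$ with $\partial X=Y$ and with zero intersection form. Such an $X$ has a unique spin structure, and the maps $H_2(Y)\to H_2(X)$ and $H_2(X,Y)\to H_1(Y)$ are isomorphisms.

\begin{lemma}\label{lem:boyer}
Two topological zero fillings $X,X'$ of $Y$ that induce the same spin structure on $Y$ are homeomorphic.
\end{lemma}

\begin{proof}
By \cite[Theorem 0.7 and Proposition 0.8]{Bo}, the identity of $Y$ extends to a homeomorphism between simply connected fillings with even forms, provided that three conditions hold: there is an isometry $H_2(X)\to H_2(X')$ compatible with the exact sequences of the pairs, the union $X\cup_Y-X'$ is spin, and the Kirby--Siebenmann invariants agree. The composite $H_2(X)\cong H_2(Y)\cong H_2(X')$ is such an isometry, by Poincar\'e duality. The union is spin by hypothesis and has signature zero, so its Kirby--Siebenmann invariant vanishes. Additivity of this invariant gives the last condition.
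\end{proof}

\begin{proposition}\label{prop:top}
Suppose that $L$ has $n$ components and $S^3_0(L)=Y_1\#\cdots\#Y_n$, where $H_1(Y_i)\cong\Z$. Then $X_L$ is homeomorphic to $X_1\bsum\cdots\bsum X_n$ for some topological 4-manifolds with $\partial X_i=Y_i$.
\end{proposition}

\begin{proof}
The linking matrix of $L$ presents $\Z^n$, so $X_L$ is a zero filling. It induces a spin structure $\mathfrak s_i$ on each $Y_i$. Attach a 2-handle to $Y_i\times I$ along a generator of $H_1(Y_i)$, with a framing for which $\mathfrak s_i$ extends. The new boundary component is a homology sphere, which we cap with a contractible topological manifold \cite{Fr}. This gives a zero filling $X_i$ of $Y_i$ inducing $\mathfrak s_i$. Now apply Lemma~\ref{lem:boyer}.
\end{proof}

We next describe knot surgery on the trace of a plumbing knot $K$. Suppose that the two annuli have cores $P_1,P_2$ and framings $f_1,f_2$. Choose simple closed curves $a_1,a_2\subset T^2$ that form a basis of $H_1(T^2)$, and distinct points $p_1,p_2\in\partial D^2$. These choices are unique up to diffeomorphism of $T^2\times D^2$. Then
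\begin{equation}\label{eq:trace}
X_K\cong (T^2\times D^2)\cup h_1\cup h_2,
\end{equation}
where the 2-handle $h_i$ is attached along $a_i\times\{p_i\}$ with $P_i$ tied in as a local knot, and with framing $f_i$ relative to the torus $T^2\times\{p_i\}$. Indeed, in the usual diagram of $T^2\times D^2$, the 0-framed curve bounds a disk with two bands, one passing through each dotted circle. Cancelling the dotted circles against $h_1$ and $h_2$ turns these bands into the given annuli. The torus $T=T^2\times\{0\}$ generates $H_2(X_K)$.

Let $\kappa$ be a knot with exterior $E$, and write $\partial E=\mu\times\lambda$, with $\mu$ a meridian and $\lambda$ the Seifert longitude. Putting $T^2=S^1\times\mu$ and $\partial D^2=\lambda$ identifies $\partial(S^1\times E)$ with $T^2\times\partial D^2$. \emph{Knot surgery} along $T$ produces
\[X_{K,\kappa}=(S^1\times E)\cup h_1\cup h_2,\]
whose boundary is still $S^3_0(K)$. The notation suppresses the basis $a_1,a_2$ of $H_1(S^1\times\mu)$. The general facts about knot surgery that we use hold for every basis, and we will choose a convenient one in Section~\ref{sec:proof}.

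\begin{lemma}\label{lem:homeo}
The manifold $X_{K,\kappa}$ is a zero filling homeomorphic to $X_K$.
\end{lemma}

\begin{proof}
The group $\pi_1(S^1\times E)$ is normally generated by $\pi_1(T^2)$, which $h_1$ and $h_2$ kill. The group $H_2(X_{K,\kappa})\cong\Z$ is generated by the square-zero torus $T^2\times\{\mathrm{pt}\}$. The spin structures on $T^3$ that extend over $S^1\times E$ are those that bound on $\lambda$, and these are also the ones that extend over $T^2\times D^2$. So Lemma~\ref{lem:boyer} applies.
\end{proof}

If $P_1,P_2$ are unknots and $f_1=f_2=-1$, then $K=T_{2,3}$, and \eqref{eq:trace} is the \emph{cusp neighborhood} $C$ with regular fiber $T$. It embeds in the elliptic surface $E(2)$ with simply connected complement \cite{GS}. We regard the Seiberg--Witten invariant $SW(Z)$ as an element of $\Z[H_2(Z)]$, so that $SW(E(2))=1$.

\begin{theorem}[\cite{FS}]\label{thm:FS}
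Let $Z$ be a closed 4-manifold with $b^+(Z)>1$ that contains $C$, and suppose that $Z\setminus T$ is simply connected. If $Z_\kappa$ is the result of knot surgery along $T$, then under the natural identification of second homology groups,
\[SW(Z_\kappa)=SW(Z)\cdot\Delta_\kappa(\exp 2[T]),\]
where $\Delta_\kappa$ is the symmetrized Alexander polynomial.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

The links come from the following proposition.

\begin{proposition}\label{prop:link}
Let $K$ be a plumbing knot and $\kappa$ a two-bridge knot. For a suitable basis $a_1,a_2$, the manifold $X_{K,\kappa}$ is obtained from $B^4$ by attaching two 2-handles and one 3-handle. The attaching link $L(K,\kappa)$ of the 2-handles is 0-framed, and
\[X_{L(K,\kappa)}\cong X_{K,\kappa}\bsum(S^2\times D^2).\]
\end{proposition}

\begin{proof}
\emph{Step 1: the knot exterior.} Put $\kappa$ in two-bridge position, and let $H$ be the part of $E$ above the bridge sphere. This is a genus two handlebody, whose meridian disks $D_1,D_2$ are the upper bridge disks. Write $H=B\cup N_1\cup N_2$, where $B$ is a ball and $N_i$ is a 1-handle with cocore $D_i$. Let $m_i\subset\partial H$ be a meridian of the $i$th upper bridge, so that $|m_i\cap D_j|=\delta_{ij}$. Let $r$ be the curve in the bridge sphere that bounds a disk separating the two lower bridges. It is disjoint from $m_1$ and $m_2$. Up to a collar,
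\[E=H\cup_\iota\big(D^2\times[-1,1]\big),\]
where $\iota\colon\partial D^2\times[-1,1]\to\partial H$ parametrizes a thin neighborhood of $r$. The curves $m_1,m_2$ survive in $\partial E$ as disjoint meridians $\mu\times\{p_1\}$ and $\mu\times\{p_2\}$.

Regard $S^1=\partial D^2$ as the unit complex numbers. We choose $\iota$ so that
\begin{equation}\label{eq:param}
\iota(z,u)\notin N_1\cup N_2\quad\text{whenever }\operatorname{Re}z\leq0.
\end{equation}

\emph{Step 2: a twisted model of $S^1\times E$.} Form
\[V=(S^1\times H)\cup\big(S^1\times D^2\times[-1,1]\big)\]
using the gluing map
\begin{equation}\label{eq:twist}
(\theta,z,u)\longmapsto\big(\theta z,\iota(z,u)\big),\qquad z\in\partial D^2.
\end{equation}
This map commutes with rotation of $\theta$, so $V$ is a principal circle bundle over $E$. Since $H^2(E)=0$, the bundle is trivial. Fix a trivialization $V\cong S^1\times E$.

Consider the curves
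\[\wt m_i=\{1\}\times m_i\qquad\text{and}\qquad\wt r=\{(z,\iota(z,0)):z\in S^1\}\]
in $S^1\times\partial H$. The group $H_1(S^1\times H)$ has basis $\sigma,[\wt m_1],[\wt m_2]$, where $\sigma$ is the class of the circle factor. The group $H_1(V)$ is its quotient by $[\wt r]$. The coefficient of $\sigma$ in $[\wt r]$ is one, so $[\wt m_1],[\wt m_2]$ is a basis of $H_1(V)$.

The trivialization carries $\wt m_i$ to a simple closed curve $a_i\times\{p_i\}$ in the torus $T^2\times\{p_i\}$ lying over $m_i$. Since $H_1(T^2)\to H_1(S^1\times E)$ is an isomorphism, $a_1,a_2$ is a basis of $H_1(T^2)$. With this basis,
\[X_{K,\kappa}=V\cup h_1\cup h_2,\]
where $h_i$ is attached along $\wt m_i$ with a local knot. We place the local knots in small balls away from $S^1\times(N_1\cup N_2)$.

\emph{Step 3: handles.} Write $S^1=I_0\cup I_1$, where $I_1$ is a short arc about $-1$ and $I_0$ is the complementary arc. Then $S^1\times H$ consists of
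\begin{itemize}
\item the 0-handle $I_0\times B$,
\item the 1-handles $x_1=I_0\times N_1$, $x_2=I_0\times N_2$, and $s=I_1\times B$,
\item the 2-handles $c_1=I_1\times N_1$ and $c_2=I_1\times N_2$.
\end{itemize}
Next let $I$ be a short arc about $1$, with complementary arc $I'$. The rest of $V$ consists of
\begin{itemize}
\item the 2-handle $h_r=I\times D^2\times[-1,1]$, attached along $\wt r$,
\item the 3-handle $I'\times D^2\times[-1,1]$.
\end{itemize}

By \eqref{eq:twist}, the attaching region of $h_r$ enters $I_1\times\partial H$ only when $z$ is close to $-1$. By \eqref{eq:param}, it therefore misses $c_1$ and $c_2$. Moreover, $\wt r$ meets the belt sphere $\{-1\}\times\partial B$ of $s$ transversely in exactly one point.

The attaching regions of $h_1$ and $h_2$ lie in $\operatorname{int}(I_0)\times(\partial H\setminus\operatorname{im}\iota)$. They are thus disjoint from $s$, $h_r$, $c_1$, $c_2$, and the 3-handle. The attaching circle of $h_i$ meets the belt sphere $\partial(I_0\times D_j)$ of $x_j$ in $\delta_{ij}$ points.

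We may therefore attach the handles of $X_{K,\kappa}$ to the 0-handle in the order
\begin{equation}\label{eq:order}
(x_2,h_2),\quad(x_1,h_1),\quad(s,h_r),\quad c_1,\ c_2,\quad\text{the 3-handle}.
\end{equation}
Each pair in parentheses cancels, so the union of the 0-handle and these three pairs is $B^4$. Let $L=L(K,\kappa)$ be the framed attaching link of $c_1$ and $c_2$ in its boundary.

\emph{Step 4: the trace.} The trace $X_L$ is the complement in $X_{K,\kappa}$ of a neighborhood of a properly embedded arc, namely the cocore of the 3-handle. Since $X_{K,\kappa}$ is simply connected with connected boundary, this arc is homotopic, and hence isotopic, to a boundary-parallel arc. Thus $X_L\cong X_{K,\kappa}\bsum(S^2\times D^2)$. This manifold has zero intersection form, so $L$ is 0-framed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\geq1$, let $\kappa_k$ be the two-bridge knot $T_{2,2k+1}$, and set
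\[C_k=X_{T_{2,3},\kappa_k},\qquad L_k=L(T_{2,3},\kappa_k)\sqcup U_{n-2}.\]
Also let $\kappa_0$ be the unknot, $C_0=C$, and $L_0=T_{2,3}\sqcup U_{n-1}$. Proposition~\ref{prop:link} gives
\[X_{L_k}\cong C_k\bsum\big(\natural^{n-1}S^2\times D^2\big)\qquad(k\geq0).\]
Together with Lemma~\ref{lem:homeo}, this proves (1).

Suppose that a split link is weakly handleslide equivalent to $L_k$. By Lemma~\ref{lem:weak} and uniqueness of prime decompositions, it is 0-framed and its surgery is the sum of $S^3_0(T_{2,3})$ with copies of $S^1\times S^2$. By Theorem~\ref{thm:gabai}, one of its components is $T_{2,3}$ and the others are unknots. It is then weakly handleslide equivalent to $L_0$. So both (2) and (3) follow if we show that $L_j$ and $L_k$ are inequivalent for $0\leq j<k$.

If they were equivalent, Lemma~\ref{lem:weak} and Theorem~\ref{thm:trace} would give a diffeomorphism $C_j\cong C_k$. It would preserve orientation, because $S^3_0(T_{2,3})$ and $S^3_0(-T_{2,3})$ are distinct as oriented manifolds. Write $E(2)=Q\cup C$ with $Q$ simply connected, and put $Z=Q\cup C_j$. By Theorem~\ref{thm:FS},
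\[SW(Z)=\Delta_{\kappa_j}(t),\qquad t=\exp2[T].\]
Using the diffeomorphism, we can also write $Z=Q\cup_gC_k$ for some gluing map $g$. Thus $Z$ is obtained from $Z'=Q\cup_gC$ by knot surgery with $\kappa_k$.

We have $b^+(Z')=b^+(Z)=3$. The exterior of $T$ in $Z'$ is the union of $Q$ with the 2-handles dual to $h_1$ and $h_2$, so it is simply connected. Hence Theorem~\ref{thm:FS} applies to $Z'$. The tori of the two knot surgeries both generate $H_2(C_j)\cong\Z$, so they give the same nonzero class in $H_2(Z)$ up to sign. We conclude that
\[\Delta_{\kappa_j}(t)=\pm SW(Z')\cdot\Delta_{\kappa_k}(t)\]
in the Laurent polynomial ring $\Z[H_2(Z)]$. This is impossible, since $\Delta_{\kappa_j}$ is nonzero of breadth $2j$ while $\Delta_{\kappa_k}$ has breadth $2k>2j$.
\end{proof}

\section{Another perspective on the links $L_k$}\label{sec:floer}

The preceding proof relied on knowing all knots with a given 0-surgery. In this section we avoid that requirement by finding a property shared by the traces of all split links: their twisted Heegaard Floer invariants are either torsion or primitive.

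Let $\F=\Z/2$ and $R=\F[t^{\pm1}]$. Let $X$ be a zero filling of $Y$, and let $\omega\in H^2(X;\Z)$. The homomorphism $H^1(Y)\cong H_2(X)\to\Z$ given by $\omega$ makes $R$ into an $\F[H^1(Y)]$-module $R_\omega$. Using the spin$^c$ structure $\mathfrak s$ on $X$ with $c_1(\mathfrak s)=0$, the twisted cobordism map of $X\setminus B^4$ \cite{OS06} sends the generator of $\wh{HF}(S^3)$ to an element
\[\psi(X,\omega)\in\wh{HF}(Y,\mathfrak s;R_\omega),\]
defined up to a power of $t$. The quotient of this module by its torsion is a finitely generated free $R$-module. Let $d(X,\omega)\in R$ be the greatest common divisor of the coordinates of $\psi(X,\omega)$ in that quotient. We always consider $d$ up to units. The set
\[\mathcal D(X)=\{d(X,\omega):\omega\text{ is primitive}\}\setminus\{0\}\]
is an invariant of the oriented diffeomorphism type of $X$.

The hat complexes and cobordism maps of a boundary sum are tensor products, as one sees by summing Heegaard diagrams at the basepoint. The K\"unneth theorem over the principal ideal domain $R$ then gives
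\begin{equation}\label{eq:kunneth}
d\big(X\bsum X',(\omega,\omega')\big)=d(X,\omega)\,d(X',\omega').
\end{equation}

We identify $H^2(X_K)$ and $H^2(X_{K,\kappa})$ with $\Z$.

\begin{lemma}\label{lem:knot}
Let $K$ be any knot.
\begin{enumerate}
\item For all $m\in\Z$, we have $d(X_K,m)\in\{0,1\}$.
\item If $K$ is the unknot, then $d(X_K,m)=1$ if and only if $m=0$.
\item If $\tau(K)>0$, then $d(X_K,m)=1$ for all $m$.
\item At least one of $d(X_K,0)$ and $d(X_{-K},0)$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C=CFK^\infty(K)$ and $A=H_*(\mathcal C\{\max(i,j)=0\})$. The projections to $\mathcal C\{i=0\}$ and $\mathcal C\{j=0\}$ induce maps $v,h\colon A\to\F$. We use the twisted mapping cone formula for 0-surgery; see \cite[Section 4.8]{OS08}, \cite[Section 2]{HL}, and, for the identification of the cobordism map, \cite[Section 2.3]{LR}. It gives an exact sequence
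\[A\otimes R\xrightarrow{\ v+t^mh\ }R\longrightarrow\wh{HF}(S^3_0(K),\mathfrak s;R_m)\longrightarrow A\otimes R,\]
in which $1\in R$ maps to $\psi=\psi(X_K,m)$. If $v+t^mh\neq0$, then $\psi$ is torsion and $d=0$. If $v+t^mh=0$, then $R\psi$ is free of rank one. The quotient by $R\psi$ embeds in $A\otimes R$ and so is free. Hence $R\psi$ is a direct summand and $d=1$. This proves (1).

For the unknot, $v=h\neq0$, which gives (2). In general, the symmetry of $\mathcal C$ shows that $v=0$ if and only if $h=0$. If $\tau(K)>0$, then $v=0$, since $v$ factors through $H_*(\mathcal C\{i=0,\,j\leq0\})$. This gives (3).

Part (4) follows from a standard argument; compare \cite[Section 9]{OS11}. If the maps $v,h$ for $-K$ vanish, then $d(X_{-K},0)=1$. Otherwise, their duals
\[v'\colon H_*(\mathcal C\{i=0\})\to H_*(\mathcal C\{\min(i,j)=0\}),\qquad h'\colon H_*(\mathcal C\{j=0\})\to H_*(\mathcal C\{\min(i,j)=0\})\]
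are both injective. The composites $v'v$ and $h'h$ are induced by the same chain map, which retains only the terms with $(i,j)=(0,0)$. So $v$ and $h$ have the same kernel. Over $\F$, this means that $v+h=0$, and thus $d(X_K,0)=1$.
\end{proof}

\begin{proposition}\label{prop:obstruct}
Let $L$ be a framed link with zero linking matrix. The set $\mathcal D(X_L)$ is invariant under weak handleslide equivalence. If $L$ is weakly handleslide equivalent to a split link, then $\mathcal D(X_L)\subset\{1\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:kunneth} and Lemma~\ref{lem:knot}(2), we have $\mathcal D(X\bsum(S^2\times D^2))=\mathcal D(X)$. Invariance now follows from Lemma~\ref{lem:weak}. The trace of a split link is a boundary sum of knot traces, so the second claim follows from \eqref{eq:kunneth} and Lemma~\ref{lem:knot}(1).
\end{proof}

\begin{lemma}\label{lem:surgery}
If $K$ is a plumbing knot with $\tau(K)>0$, then $d(X_{K,\kappa},\pm1)=\Delta_\kappa(t)\in R$.
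\end{lemma}

\begin{proof}
We use the Heegaard Floer knot surgery formula, due to Mark \cite{Ma}, in the relative form proved by Juh\'asz and Zemke \cite[Section 5]{JZ} (applied to the product concordance). Let $\Lambda\supset R$ be the Novikov field over $\F$ in the variable $t$. Perturb $S^1\times E$ by a 2-form dual to a Seifert surface in $\{\mathrm{pt}\}\times E$, and perturb $T^2\times D^2$ by a 2-form dual to $\{\mathrm{pt}\}\times D^2$. The formula says that the perturbed hat cobordism map of $S^1\times E$ is $\Delta_\kappa(t)$ times that of $T^2\times D^2$, up to a factor $t^x$ with $x\in\mathbb R$.

Now attach $h_1$ and $h_2$ to both pieces. The composition law \cite[Section 3]{JZ} gives
\[\psi(X_{K,\kappa},1)=t^x\,\Delta_\kappa(t)\,\psi(X_K,1)\quad\text{in }\wh{HF}(S^3_0(K),\mathfrak s;R_1)\otimes_R\Lambda\]
for some $x\in\mathbb R$. Both invariants lie in the free quotient of $\wh{HF}(S^3_0(K),\mathfrak s;R_1)$, where $\psi(X_K,1)$ is primitive by Lemma~\ref{lem:knot}(3). Thus $x$ is an integer and $d(X_{K,\kappa},1)=\Delta_\kappa(t)$. Replacing $\omega$ by $-\omega$ replaces $t$ by $t^{-1}$, which fixes $\Delta_\kappa$.
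\end{proof}

The next argument includes a second proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:plumb}]
After mirroring, we may assume that $\tau(K)>0$. For $k\geq1$, let $L_k=L(K,T_{2,2k+1})\sqcup U_{n-2}$. Property (1) follows from Proposition~\ref{prop:link} and Lemma~\ref{lem:homeo}. By Proposition~\ref{prop:link} and Lemma~\ref{lem:surgery},
\[\mathcal D(X_{L_k})=\mathcal D(X_{K,T_{2,2k+1}})=\{1+t+\cdots+t^{2k}\}.\]
Proposition~\ref{prop:obstruct} now gives (2) and (3).
\end{proof}

To prove Theorem~\ref{thm:every}, we trade the 3-handle of Proposition~\ref{prop:link} for a 1-handle, which we then cancel with the 2-handle of $X_J$.

\begin{proposition}\label{prop:anyJ}
Let $K=T_{2,3}$. There is a trefoil $\kappa$ such that, for every knot $J$, the manifold $X_{K,\kappa}\bsum X_J$ is the trace of a 0-framed 2-component link.
\end{proposition}

\begin{proof}
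We keep the notation from the proof of Proposition~\ref{prop:link}. Model the bridge sphere as the quotient of $\mathbb R^2$ by the translations in $2\Z^2$ and by $-\mathrm{id}$, with the four punctures at the image of $\Z^2$. Let $D_1$ and $D_2$ meet the sphere in the images of the lines $x=0$ and $x=1$. Take the lower bridges to have slope $1/3$. Then $\kappa$ is a trefoil, and $r$ is the image of the lines $x-3y\in\frac12+\Z$.

The segment from $(0,0)$ to $(2,1)$ projects to an embedded arc joining the ends of the first upper bridge. Its interior crosses $r$ once, crosses $\partial D_2$ once, and misses $\partial D_1$. Close it up along the tube around the first upper bridge, avoiding $\partial D_1$. We obtain a simple closed curve $e\subset\partial H$ with
\[|e\cap r|=1,\qquad e\cap D_1=\emptyset,\qquad|e\cap D_2|=1.\]
We may assume that $e$ misses $N_1$ and meets the image of $\iota$ in $\iota(\{z_0\}\times[-1,1])$. Choose $\theta\in\operatorname{int}I_0$ away from $1$ and from $z_0I$, and put $\wt e=\{\theta\}\times e$. This curve misses the attaching regions of all the 2-handles. It meets the attaching sphere of the 3-handle transversely in one point.

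We claim that $\wt e$ is unknotted in the 3-sphere containing $L=L(K,\kappa)$. Both $e$ and $m_2$ are longitudes of the solid torus $H'=B\cup N_2$. In $\partial(I_0\times H')=S^1\times S^2$, we can push $\wt e$ and $\wt m_2$ to opposite ends of $I_0$, where they become the cores of the two Heegaard solid tori. Since $P_2$ is trivial, attaching $h_2$ performs surgery on one core, and the other core $\wt e$ becomes an unknot in $S^3$. Each of the other two cancelling pairs in \eqref{eq:order} is a 4-ball attached along a 3-ball disjoint from $\wt e$. So these pairs do not change its knot type, and the claim follows.

Let $X^-$ be obtained from $X_L$ by removing a neighborhood $h$ of the standard disk in $B^4$ bounded by $\wt e$. A diagram for $X^-$ consists of $L$ and the dotted circle $\wt e$. The neighborhood $h$ is a 2-handle attached to $X^-$ along a meridian $\gamma$ of the dotted circle, and its belt circle is $\wt e$. The 3-handle therefore cancels $h$. It follows that $X^-\cong X_{K,\kappa}$ and that the framed circle $\gamma$ is a 0-framed unknot in $\partial X^-$.

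Tie $J$ into $\gamma$ as a local knot, keeping the framing, and attach a 2-handle to $X^-$ along the resulting curve. Since $\gamma$ is a 0-framed unknot in $\partial X^-$, this produces $X_{K,\kappa}\bsum X_J$. The new 2-handle still runs exactly once over the 1-handle. Cancelling this pair leaves $B^4$ with two 2-handles, whose framings are zero because the intersection form is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
A link that works for $-J$ can be mirrored to give one for $J$. By Lemma~\ref{lem:knot}(4), we may therefore assume that $d(X_J,0)=1$. Let $K=T_{2,3}$, and let $L$ be the link from Proposition~\ref{prop:anyJ}, so that $X_L\cong X_{K,\kappa}\bsum X_J$. Its surgery is $S^3_0(K)\#S^3_0(J)$, and its trace is homeomorphic to $X_{K\sqcup J}$ by Lemma~\ref{lem:homeo}. By \eqref{eq:kunneth} and Lemma~\ref{lem:surgery},
\[d\big(X_L,(1,0)\big)=1+t+t^2.\]
By Proposition~\ref{prop:obstruct}, $L$ is not weakly handleslide equivalent to a split link.
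\end{proof}

\end{document}
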